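\documentclass{amsart}
\usepackage{amssymb}

\title{Pentagon equation and top cohomology of moduli of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{q}[thm]{Question}

\newcommand{\Q}{\mathbf Q}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\CG}{\mathrm{CG}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\begin{abstract}
We prove that for $g\geqslant 2$ the top weight cohomology of $\M_{g,n}$
vanishes in the virtual cohomological dimension $4g-4+n$ when
$1\leqslant n\leqslant g+1$, and does not vanish when $n\geqslant 2g+3$.
The proof adapts Furusho's treatment of the pentagon equation.
\end{abstract}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Harer \cite{H} showed that for $g,n\geqslant 1$ the moduli space $\M_{g,n}$
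of curves of genus $g$ with $n$ marked points has no rational cohomology above
degree $4g-4+n$, the virtual cohomological dimension of the mapping class
group. This leaves the problem of deciding for which $(g,n)$ there is
cohomology in that degree. There is none for $n=1$, by Church--Farb--Putman
\cite{CFP} and Morita--Sakasai--Suzuki \cite{MSS}.
Chan, Galatius and Payne \cite{CGP} identified the top weight quotient with
the homology of the moduli space $\Delta_{g,n}$ of tropical curves, in the
lowest degree that Harer's bound permits:
\[
\mathrm{Gr}^W_{6g-6+2n}H^{4g-4+n}(\M_{g,n};\Q)\cong
\widetilde H_{2g-3+n}(\Delta_{g,n};\Q).
\]
This group has been studied in low genus \cite{CGP,C,BCGY}. It first becomes
non-zero at $n=3$ in genus $1$ and at $n=4$ in genus $2$. As far as we know,
its vanishing for all large $g$ has not been proved for any $n\geqslant 3$.
Our first theorem proves this for every $n$, and shows that the threshold is
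linear in $g$.

\begin{thm}\label{moduli}
For each $g\geqslant 2$ there is an integer $n(g)$ with
\[
g+2\leqslant n(g)\leqslant 2g+3
\]
such that, for $n\geqslant 1$,
\[
\mathrm{Gr}^W_{6g-6+2n}H^{4g-4+n}(\M_{g,n};\Q)=0
\quad\text{if and only if}\quad n<n(g).
\]
\end{thm}

The main assertion is the lower bound, which is attained in genus $2$
\cite{C}. It says that Harer's bound is never sharp in top weight when
$n\leqslant g+1$. The upper bound comes from the
Grothendieck--Teichm\"uller Lie algebra, and may be implicit in the work of
Willwacher \cite{W} and Felder \cite{Fe}. We do not determine $n(g)$ exactly,
and we do not treat the lower weights (see Question \ref{question}).

Let us set up the notation for the second theorem. The ground field is $\Q$.
The Drinfel'd--Kohno Lie algebra $\mathfrak t_N$ on $N$ strands has generators
$t_{ij}=t_{ji}$ $(i\neq j)$ and relations $[t_{ij},t_{ik}+t_{jk}]=0$ and
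$[t_{ij},t_{kl}]=0$, for distinct indices. The kernel of the map that forgets
a strand $j$ is freely generated by the $t_{ij}$, $i\ne j$. Name the strands
of $\mathfrak t_{m+3}$ by $s_1,\dots,s_m,1,2,3$. For a Lie polynomial
$\psi(x_1,\dots,x_m;y)$ and disjoint sets $I,J\subset\{1,2,3\}$ put
\[
\psi^{I,J}=\psi(t_{s_1J},\dots,t_{s_mJ};t_{IJ}),\qquad
t_{IJ}=\sum\nolimits_{i\in I,\,j\in J}t_{ij}.
\]

\begin{thm}\label{pent}
Let $\psi(x_1,\dots,x_m;y)$ be a Lie polynomial which is linear in each $x_s$
and homogeneous of degree $g\geqslant 2$ in $y$. Suppose that
\begin{equation}\label{pentagon}
\psi^{12,3}+\psi^{1,2}=\psi^{1,23}+\psi^{2,3}
\end{equation}
in $\mathfrak t_{m+3}$. If $m\leqslant g$, then $\psi=0$.
\end{thm}

Equation \eqref{pentagon} is Drinfel'd's linearized pentagon equation
\cite{Dr} with the first strand replaced by $m$ strands. The fifth term does
not involve that strand, so it disappears from the multilinear part.

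Our method comes from Furusho's proof that the pentagon equation implies the
hexagon equations \cite{F}. He adds permuted pentagons until the remaining
terms lie in a free Lie subalgebra of the sphere braid Lie algebra, and then
specializes the free generators to obtain a constraint on the degree. We
follow these steps, on a sphere with arbitrarily many strands. The statement
they produce, Theorem \ref{comm}, has relatives in the theory of multiple zeta
values. These are the elimination of the index $1$ by
Hirose--Maesaka--Seki--Watanabe \cite{HMSW}, and the injectivity modulo $x^2$
in the proof of the Deligne--Drinfel'd conjecture \cite{O,W26}. Neither is
used here. The passage between graph cocycles and pentagon equations is due to
\v Severa--Willwacher \cite{SW} and Willwacher \cite{W}.

The paper is arranged as follows. The core is \S\ref{s1}, which treats
\eqref{pentagon} with commuting variables $x_s$. In \S\ref{s2} we reduce
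Theorem \ref{pent} to that case. In \S\ref{s3} we deduce
Theorem \ref{moduli}.

\section{Commutative case}\label{s1}

We begin by rewriting \eqref{pentagon} for an arbitrary Lie algebra of
coefficients.

Let $\mathfrak g$ be a Lie algebra and $U=U\mathfrak g$, with antipode $S$ and
coproduct $\Delta w=\sum w'\otimes w''$. For
$F=\sum u_1\otimes\dots\otimes u_g\in U^{\otimes g}$ and a linear map $z$ from
$U$ to an algebra, put $F(z)=\sum z(u_1)\cdots z(u_g)$. We call $F$ a
\emph{Lie tensor} if it lies in the free Lie algebra on the vector space $U$,
and \emph{even} if $S^{\otimes g}F=F$.

Let $A$ be the tensor algebra on two copies of $U$, whose elements are written
$a(u)$ and $b(u)$. For $v\in U$ define a derivation $t(v)$ of $A$ by
\begin{equation}\label{der}
t(v)a(w)=\sum\,[a(w'),b(w''S(v))],\qquad
t(v)b(w)=\sum\,[b(w'),a(w''v)].
\end{equation}
Let $a(u)$ act on $A$ by left multiplication, and consider the equation
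\begin{equation}\label{fibre}
F(a+b)-F(b)=F(a+t)\cdot 1\qquad\text{in }A.
\end{equation}

Let $B$ be an algebra with elements $t_{12},t_{13},t_{23}$
$(t_{ij}=t_{ji})$ and three Lie homomorphisms $\mathfrak g\to B$,
$x\mapsto x^i$. Assume that for $\{i,j,k\}=\{1,2,3\}$ and
$x,\tilde x\in\mathfrak g$,
\begin{equation}\label{rel}
[x^i,\tilde x^j]=[x^k,t_{ij}]=[x^i+x^j,t_{ij}]=[t_{ij},t_{ik}+t_{jk}]=0 .
\end{equation}
Write $u^J\cdot$ for the action of $u\in U$ on $B$ in which $x$ acts by
$\ad(\sum_{j\in J}x^j)$, and put $F^{I,J}=F(u\mapsto u^J\cdot t_{IJ})$.
Let $\rho:A\to B$ be the homomorphism with $\rho(a(u))=u^3\cdot t_{13}$ and
$\rho(b(u))=u^3\cdot t_{23}$.

\begin{lem}\label{transfer}
For a Lie tensor $F$ we have $F^{J,I}=(S^{\otimes g}F)^{I,J}$ and
\[
F^{12,3}+F^{1,2}-F^{1,23}-F^{2,3}
=\rho\bigl(F(a+b)-F(b)-F(a+t)\cdot 1\bigr).
\]
\end{lem}

\begin{proof}
By \eqref{rel}, $u^I\cdot t_{IJ}=S(u)^J\cdot t_{IJ}$, which is the first
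claim. It also gives
\begin{align*}
[v^2\cdot t_{12},t_{13}]&=v^2\cdot[t_{13},t_{23}]
=[t_{13},S(v)^3\cdot t_{23}],\\
[v^2\cdot t_{12},t_{23}]&=S(v)^1\cdot[t_{23},t_{13}]
=[t_{23},v^3\cdot t_{13}].
\end{align*}
Apply $w^3$ to these identities. Since every $x^3$ commutes with
$v^2\cdot t_{12}$, we obtain $[v^2\cdot t_{12},\rho(z)]=\rho(t(v)z)$ for
$z\in A$. Next, $u^{23}\cdot(t_{12}+t_{13})=u^2\cdot t_{12}+\rho(a(u))$.
As $F$ is a Lie tensor, the operator $F(a+t)-F(t)$ is left multiplication by a
Lie element of $A$, and this element is $F(a+t)\cdot 1$. The same expansion of
brackets in $B$ gives $F^{1,23}-F^{1,2}=\rho(F(a+t)\cdot 1)$. The other two
terms are $\rho(F(a+b))$ and $\rho(F(b))$.
\end{proof}

For the rest of this section $\mathfrak g$ is abelian and finite dimensional,
with dual space $W$, and $g\geqslant 2$. A tensor $f\in U^{\otimes g}$ is then
a polynomial function on $W^g$. It is even if and only if it is invariant
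under $-1$.

A \emph{family} is a finitely supported function $\alpha$ from $W$ to some
associative $\Q$-algebra $R$. Put $\sigma(\alpha)=\sum_p\alpha(p)$ and
$\alpha^-(p)=\alpha(-p)$. Let $z\delta_p$ be the family with value $z$ at $p$
and $0$ elsewhere. We associate to $f$ the expression
\begin{equation}\label{Phi}
\Phi(\alpha)=\sum_{\xi_1,\dots,\xi_g\in W}
f(\xi_1-\xi_2,\dots,\xi_{g-1}-\xi_g,\xi_g)\,
\alpha(\xi_1)\cdots\alpha(\xi_g)\in R.
\end{equation}
If $f$ is even, then $\Phi(\alpha^-)=\Phi(\alpha)$.

\begin{thm}\label{comm}
Let $f$ be an even Lie tensor satisfying \eqref{fibre}.
\begin{enumerate}
\item If $z\in R$ commutes with all values of $\alpha$, then
$\Phi(\alpha+z\delta_p)=\Phi(\alpha)$ for all $p\in W$.
\item If $\Phi(\alpha)=0$ for every family $\alpha$ with $\sigma(\alpha)=0$,
then $f=0$.
\item If the polynomial $f$ has degree less than $g$, then $f=0$.
\end{enumerate}
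\end{thm}

We call three families $\alpha_1,\alpha_2,\alpha_3$ with values in $R$
\emph{compatible} if
\[
[\alpha_k(p_k),\ \alpha_1(p_1)+\alpha_2(p_2)+\alpha_3(p_3)]=0
\]
for $k=1,2,3$ whenever $p_1+p_2+p_3=0$. The following lemma is where permuted
pentagons are added.

\begin{lem}\label{three}
Let $f$ be as in Theorem \ref{comm} and let $\alpha_1,\alpha_2,\alpha_3$ be
compatible. Then $\Phi(\alpha_k)+\Phi(\alpha_i+\alpha_j^-)$, where
$\{i,j,k\}=\{1,2,3\}$, does not depend on $k$.
\end{lem}

\begin{proof}
We construct a representation of \eqref{rel}. Let
$\Lambda=\{p\in W^3\mid p_1+p_2+p_3=0\}$. Let $M$ be the space of finitely
supported functions $v=(v_1,v_2,v_3):\Lambda\to R^3$ with $v_1+v_2+v_3=0$, and
let $N$ be the space of families with values in $R$. Define $\pi_k:M\to N$ and
$\iota_k:N\to M$ by
\begin{gather*}
(\pi_kv)(\xi)=\sum_{p\in\Lambda,\ p_k=\xi}v_k(p),\\
(\iota_kh)_i(p)=-\alpha_i(p_i)h(p_k)\quad(i\neq k),\qquad
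(\iota_kh)_k(p)=\sum_{i\neq k}\alpha_i(p_i)h(p_k).
\end{gather*}
Put $\lambda_k=\sigma\pi_k:M\to R$. For $h\in N$ and $r\in R$ we have
\begin{equation}\label{ids}
\sum_k\lambda_k=0,\qquad
\pi_i\iota_kh=-\alpha_i\,\sigma(h)\quad(i\neq k),\qquad
\sum_k\iota_k(\alpha_kr)=0 .
\end{equation}
The first two identities follow from the definitions. In the third, the $k$-th
component at $p$ is $[\alpha_i(p_i)+\alpha_j(p_j),\alpha_k(p_k)]\,r$, which
vanishes by compatibility.

Let $x^k$ act on $M$ as multiplication by $x(p_k)$, and put
$t_{ij}=\iota_k\pi_k$. This operator commutes with $x^k=-x^i-x^j$.
By \eqref{ids},
\begin{equation}\label{inter}
\pi_k(t_{ik}+t_{jk})v=-\alpha_k\,(\lambda_j+\lambda_i)(v)
=\alpha_k\,\lambda_k(v),
\end{equation}
and hence
\[
(t_{ik}+t_{jk})t_{ij}v
=-\iota_j(\alpha_j\lambda_k(v))-\iota_i(\alpha_i\lambda_k(v))
=\iota_k(\alpha_k\lambda_k(v))=t_{ij}(t_{ik}+t_{jk})v.
\]
So \eqref{rel} holds in $\mathrm{End}(M)$. By Lemma \ref{transfer} and
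evenness, $f^{I,J}=f^{J,I}$. The same lemma, applied to each ordering of
$1,2,3$, shows that
\[
\Theta=f^{ij,k}+f^{i,j}
\]
does not depend on $k$.

Take $v\in M$ supported at $0\in\Lambda$, with value $(r_1,r_2,r_3)$ there.
Let $e^k_\xi$ be the projection of $M$ onto the functions supported on
$p_k=\xi$. For $u\in U$ and any of our operators $y$ we have
$u^k\cdot y=\sum_{\xi,\eta}u(\xi-\eta)\,e^k_\xi\,y\,e^k_\eta$. Since
$\pi_kv=r_k\delta_0$, repeated use of \eqref{inter} gives
\[
\lambda_k(f^{ij,k}v)=\Phi(\alpha_k)\,r_k.
\]
Similarly
$\pi_ke^j_\xi\iota_k(r\delta_0)=(\alpha_j(\xi)+\alpha_i(-\xi))\,r\delta_0$
gives
\[
\lambda_k(f^{i,j}v)=\Phi(\alpha_j+\alpha_i^-)\,r_k
=\Phi(\alpha_i+\alpha_j^-)\,r_k.
\]
Now add the three resulting formulas for $\lambda_k(\Theta v)$. Because
$\sum_k\lambda_k=0$, we get
\[
\sum_k\bigl(\Phi(\alpha_k)+\Phi(\alpha_i+\alpha_j^-)\bigr)r_k=0
\]
whenever $r_1+r_2+r_3=0$. This is the claim.
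\end{proof}

\begin{proof}[Proof of Theorem \ref{comm}]
(1) The families $\alpha,\,0,\,z\delta_{-p}$ are compatible. Comparing $k=2$
with $k=3$ in Lemma \ref{three}, we find
$\Phi(\alpha+z\delta_p)=\Phi(\alpha)+\Phi(z\delta_p)$. For $\alpha=z\delta_p$
this reads $(2^g-2)\Phi(z\delta_p)=0$, so the last term vanishes.

(2) Let $\Sigma\subset W$ be a finite set with at least two elements. Let $R$
be the enveloping algebra of the pure sphere braid Lie algebra on the strands
$\{1,2\}\sqcup\Sigma$. Its generators $X_{ij}=X_{ji}$ satisfy the relations of
the $t_{ij}$ together with $\sum_{j\neq i}X_{ij}=0$. The elements $X_{1p}$,
$p\in\Sigma$, freely generate a Lie subalgebra \cite{Ih}, and hence a free
associative subalgebra of $R$. Put
\[
\alpha_1=\sum_{p\in\Sigma}X_{1p}\delta_p,\qquad
\alpha_2=\sum_{p\in\Sigma}X_{2p}\delta_{-p},\qquad
\alpha_3=X_{12}\delta_0 .
\]
These families are compatible. Indeed $X_{1p}$ commutes with $X_{2p'}$ for
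$p\neq p'$, and $X_{1p}+X_{2p}+X_{12}$ commutes with each of its summands.
So Lemma \ref{three} gives
\[
\Phi(\alpha_1)=\Phi(\alpha_3)+\Phi(\alpha_1+\alpha_2^-)
-\Phi(\alpha_2+\alpha_3^-).
\]
All three terms on the right vanish. The first vanishes by (1), and the third
because $\sigma(\alpha_2+\alpha_3^-)=0$. For the second, $X_{12}$ commutes with
every $X_{1p}+X_{2p}$. By (1) we may therefore add $2X_{12}\delta_0$ to its
argument, which then has sum zero.

Thus $\Phi(\alpha_1)=0$. By freeness, the coefficient in \eqref{Phi} vanishes
for all $\xi_1,\dots,\xi_g\in\Sigma$. As $\Sigma$ is arbitrary, $f=0$.

(3) Each monomial of $f(\xi_1-\xi_2,\dots,\xi_g)$ is independent of some
$\xi_i$. Its contribution to \eqref{Phi} therefore contains the factor
$\sigma(\alpha)$, and (2) applies.
\end{proof}

The bound in (3) is sharp for $g=2$. If $\dim W=2$, the determinant
$f(u_1,u_2)=u_1\wedge u_2$ is an even Lie tensor satisfying \eqref{fibre}.

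\begin{rem}
When $\dim W=1$, a compatible triple is a flat logarithmic connection $\Omega$
on the plane $\Lambda$, with poles along lines of three directions. The space
$M$ plays the role of the logarithmic $2$-forms, $\pi_k$ is a residue at
infinity, and $\iota_k$ is the exterior product with $\Omega$. So the
representation is a two-variable relative of the convolution matrices of
Dettweiler and Reiter \cite{DR}.
\end{rem}

\section{Proof of Theorem \ref{pent}}\label{s2}

Let $\psi$ be as in Theorem \ref{pent}. Let $L$ be the free Lie algebra on
$x_1,\dots,x_m$, and put $U=UL$. By Lazard elimination, the ideal generated by
$y$ is the free Lie algebra on the vector space $U\cdot y$. Hence
$\psi=F(u\mapsto u\cdot y)$ for a unique Lie tensor $F\in U^{\otimes g}$, which
is linear in each $x_s$.

\begin{lem}\label{even}
The tensor $F$ is even and satisfies \eqref{fibre}.
\end{lem}

\begin{proof}
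In $B=U\mathfrak t_{m+3}$ put $x_r^i=t_{s_ri}$. On the generators $x_r$ all the
relations \eqref{rel} hold, except that $x_r^i$ and $x_{r'}^j$ commute only
when $r\neq r'$. Each letter occurs once in each monomial of $F$, so the proof
of Lemma \ref{transfer} uses only this case, and the lemma applies to $F$.
The map $\rho$ is injective, because $t_{s_13},\dots,t_{s_m3},t_{13},t_{23}$
are free. So \eqref{pentagon} gives \eqref{fibre}.

Put $\Pi_{ijk}=F^{ij,k}+F^{i,j}-F^{i,jk}-F^{j,k}$ and $G=F-S^{\otimes g}F$.
Then
\[
0=\Pi_{123}-\Pi_{132}+\Pi_{312}=G^{12,3}-G^{1,3}-G^{2,3}
=\rho\bigl(G(a+b)-G(a)-G(b)\bigr).
\]
Specializing $b$ to $a$ gives $(2^g-2)G=0$.
\end{proof}

The image of $F$ in $\Q[x_1,\dots,x_m]^{\otimes g}$ has one coefficient
$f_\kappa$ for each map $\kappa:\{1,\dots,m\}\to\{1,\dots,g\}$, where
$\kappa(s)$ is the tensor factor containing $x_s$. The next lemma uses the
non-commutativity of $L$ to exclude solutions such as the determinant above.

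\begin{lem}\label{sym}
We have $f_{\kappa\circ\pi}=f_\kappa$ for every permutation $\pi$ of
$\{1,\dots,m\}$.
\end{lem}

\begin{proof}
Regard $F$ as a linear form on the polynomial functions of a $g$-tuple
$v=(v_1,\dots,v_g)$ of group-like series in $x_1,\dots,x_m$. Any map of such
tuples given by group words acts on these linear forms. Evenness says that $F$
is invariant under $I(v)=(v_1^{-1},\dots,v_g^{-1})$.

Compare the terms of type $ab\cdots b$ in \eqref{fibre}. On the left their
coefficient is $F$. On the right, $t(v)$ kills $1$ and never decreases the
number of letters $a$. So these terms come from
$t(v_1)\cdots t(v_{g-1})a(v_g)$, with each derivation acting on the letter $a$.
By \eqref{der} they are
$a(v_g)b(v_gv_1^{-1})\cdots b(v_gv_{g-1}^{-1})$. Hence $F$ is also invariant
under
\[
J(v)=(v_g,\,v_gv_1^{-1},\dots,v_gv_{g-1}^{-1}).
\]
Put $v_0=1$ and read indices modulo $g+1$. Then
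\[
(JI)^{g+1-k}(v)=(v_k^{-1}v_{k+i})_{1\leqslant i\leqslant g},\qquad
(IJ)^{g+1-k}(v)=(v_{k+i}v_k^{-1})_{1\leqslant i\leqslant g}.
\]
The second map is the first one composed with
$c_k(v)=(v_kv_iv_k^{-1})_{1\leqslant i\leqslant g}$. So $F$ is invariant under
$c_k$.

Let $\mu_s(w)$ and $\mu_{sr}(w)$ be the coefficients of $x_s$ and $x_sx_r$ in a
series $w$. The value of $F$ on $\prod_s\mu_s(v_{\kappa(s)})$ is $f_\kappa$.
The functions $\mu_s(v_l)$ are invariant under $c_k$, while
\[
\mu_{sr}(v_kv_lv_k^{-1})-\mu_{sr}(v_l)
=\mu_s(v_k)\mu_r(v_l)-\mu_s(v_l)\mu_r(v_k).
\]
For $s\neq r$ take $k=\kappa(s)$ and $l=\kappa(r)$, and apply the invariance of
$F$ to the function $\mu_{sr}(v_l)\prod_{e\neq s,r}\mu_e(v_{\kappa(e)})$. This
shows that $f_\kappa$ is unchanged by the transposition of $s$ and $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pent}]
Suppose that $F\neq 0$. Let $j\leqslant m$ be its total degree for the
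Poincar\'e--Birkhoff--Witt filtration, and let $f\in\Sym(L)^{\otimes g}$ be its
symbol. Then $f$ is a non-zero Lie tensor, homogeneous of degree $j$. The Hopf
algebra operations in \eqref{der} respect the filtration. So by Lemma
\ref{even}, $f$ is even and satisfies \eqref{fibre} for the Hopf algebra
$\Sym(L)$. It involves only a finite dimensional subspace of $L$, so Theorem
\ref{comm} applies to it.

Part (3) of that theorem gives $j\geqslant g$, and hence $j=m=g$. Then $f$ is
the image of $F$ in $\Q[x_1,\dots,x_g]^{\otimes g}$, and we may take for $W$ the
dual of the span of the $x_s$. The monomials of $f(\xi_1-\xi_2,\dots,\xi_g)$
which involve every $\xi_i$ are the products $\prod_i x_{\pi(i)}(\xi_i)$, with
$\pi$ a permutation. By Lemma \ref{sym} they have a common coefficient $c$.
Only these monomials contribute to $\Phi(\alpha)$ when $\sigma(\alpha)=0$.

Take $R=\Q$. Part (1), used twice, gives
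\[
0=\Phi(\delta_p-\delta_0)=g!\,c\,x_1(p)\cdots x_g(p)
\]
for all $p\in W$. Hence $c=0$, and part (2) gives $f=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{moduli}}\label{s3}

We first recall the complexes that connect the two theorems.

Let $\CG(n)$ be the complex of internally connected graphs of \cite{SW}. Its
graphs have $n$ labelled external vertices and any number of internal vertices
of valence at least $3$, with no tadpoles or double edges. They are connected
after the external vertices are deleted, and their edges are odd. The degree is
\[
1-\#\{\text{edges}\}+2\,\#\{\text{internal vertices}\}.
\]
The half-edges at the external vertices are called legs. The loop order $\ell$
is the first Betti number after deleting the external vertices.

The differential $d$ splits vertices. It preserves the \emph{weight}
$\ell+h-1$, where $h$ is the number of legs, and it preserves the set of
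external vertices that carry a leg. It does not decrease $\ell$. Its part $d_0$
that preserves $\ell$ is the splitting of internal vertices. The operations of
doubling and of forgetting an external vertex commute with $d$.

Let $\T_n$ be the space of trivalent trees with legs marked by
$x_1,\dots,x_n$, modulo the IHX relation. It is the degree $0$ cohomology of
$d_0$ in loop order $0$. Equivalently, it is the target of the universal
invariant symmetric bilinear form $\langle\,,\rangle$ on the free Lie algebra
on $x_1,\dots,x_n$. In weight at least $2$ it is the Lie algebra of special
derivations \cite{Dr,SW}. A degree $0$ element of $\CG(n)$ has a \emph{tree
class} in $\T_n$, given by its part of loop order $0$. We use the following
results.

\smallskip
(A) \cite{SW} The cohomology of $\CG(n)$ is $\mathfrak t_n$, concentrated in
degree $0$. The tree class defines an injective Lie homomorphism
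$\tau:\mathfrak t_n\to\T_n$, $t_{ij}\mapsto\langle x_i,x_j\rangle$, which
commutes with doubling and forgetting.

\smallskip
(B) \cite{CGP} For $\ell,h\geqslant 1$, let $G^{\ell,h}\subset\CG(h)$ be spanned
by the graphs of loop order $\ell$ with one leg at each external vertex. Then
\[
H^k(G^{\ell,h})\cong\widetilde H^{k+2\ell+h-4}(\Delta_{\ell,h};\Q)
\cong W_0H_c^{k+2\ell+h-3}(\M_{\ell,h};\Q).
\]
Indeed, up to a shift and a sign twist, $G^{\ell,h}$ is the cellular cochain
complex of $\Delta_{\ell,h}$ relative to the locus of graphs with a tadpole or
a vertex of positive genus. That locus is shown to be contractible in
\cite{CGP}.

\smallskip
Thus the group in Theorem \ref{moduli} is dual to $H^1(G^{g,n})$. Harer's bound
gives $H^0(G^{\ell,h})=0$. If we fix the number of legs at each external
vertex, the loop order $\ell$ part of $(\CG(n),d_0)$ consists of the
coinvariants of some $G^{\ell,h}$ under a finite group. Therefore:

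\smallskip
(C) The complex $(\CG(n),d_0)$ has no cohomology in degree $0$ and positive
loop order.

\smallskip
The bracket of $\T_n$ grafts trees along legs with the same mark. So for a Lie
polynomial $\chi$, the part of $\tau(\chi(t_{1n},\dots,t_{n-1,n}))$ that is
linear in $x_n$ is $\langle x_n,\chi(x_1,\dots,x_{n-1})\rangle$, up to a sign
convention. Every element of $\T_n$ linear in $x_n$ has this form for a unique
$\chi$. Together with (A) this gives:

\smallskip
(D) An element of $\tau(\mathfrak t_n)$ with no terms of degree $0$ or $1$ in
$x_n$ is zero.

\smallskip
For an external vertex $i$, let $\partial_i:\CG(n)\to\CG(n+1)$ be the doubling
of $i$ into $i,i'$, minus the two maps which send all its legs to $i$ or to
$i'$. This is a chain map. On trees,
\[
\partial_iH=H(\dots,x_i+x_{i'},\dots)-H(\dots,x_i,\dots)-H(\dots,x_{i'},\dots).
\]
Merging $i'$ back into $i$ commutes with $d_0$. It sends $\partial_i\Gamma$ to
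$(2^{h_i}-2)\Gamma$ if $\Gamma$ has $h_i$ legs at $i$.

Define $\mathcal S_{g,n}$ to be the space of $H\in\T_n$ which are linear in each
of $x_1,\dots,x_{n-1}$, have degree $g+1$ in $x_n$, and satisfy
$\partial_nH\in\tau(\mathfrak t_{n+1})$.

\begin{lem}\label{dict}
For $g\geqslant 2$ and $n\geqslant 1$, we have $H^1(G^{g,n})=0$ if and only if
$\mathcal S_{g,n}=0$.
\end{lem}

\begin{proof}
We work in the direct summand of $\CG(n)$ of weight $g+n-1$ in which every
external vertex carries a leg. There the loop order is at most $g$, and the
part of loop order $g$ is $G^{g,n}$.

Assume $\mathcal S_{g,n}=0$, and let $c\in G^{g,n}$ be a cocycle of degree $1$.
By (A), $c=d\gamma$ with $\gamma\in\CG(n)$. Let $H$ be the tree class of
$\gamma$. After subtracting from $\gamma$ a cocycle representing a suitable
$\chi(t_{1n},\dots,t_{n-1,n})$, we may assume that $H$ has no term linear in
$x_n$. For every $i$ we have $\partial_ic=0$, so $\partial_i\gamma$ is a
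cocycle and $\partial_iH\in\tau(\mathfrak t_{n+1})$. For $i<n$, (D) gives
$\partial_iH=0$, and merging shows that $H$ is linear in $x_i$. Since $H$ has
$g+n$ legs, it lies in $\mathcal S_{g,n}$. Hence $H=0$.

We can now subtract a coboundary from $\gamma$ to remove its part of loop order
$0$. By (C) we can successively do the same in loop orders $1,\dots,g-1$. Then
$\gamma\in G^{g,n}$, so $c$ is a coboundary in $G^{g,n}$.

Conversely, assume $H^1(G^{g,n})=0$ and let $H\in\mathcal S_{g,n}$. Choose
$\gamma$ of degree $0$ with tree class $H$. Suppose that $d\gamma$ has a
non-zero part of loop order less than $g$. Let $o$ be its lowest part, of loop
order $\ell$; then $1\leqslant\ell<g$.

For each $i$ there is a cocycle $z_i$ with tree class $\partial_iH$. The
element $e_i=\partial_i\gamma-z_i$ has tree class $0$, and
$de_i=\partial_id\gamma$. As above, we may change $e_i$ by a coboundary so that
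it has no part of loop order less than $\ell$. It follows that $\partial_io$ is
$d_0$-exact. By merging, so is every component of $o$ with at least two legs at
$i$. Each graph in $o$ has $g+n-\ell>n$ legs, so $o=d_0\gamma'$ for some
$\gamma'$ of loop order $\ell$. Replace $\gamma$ by $\gamma-\gamma'$.

Repeating this step, we reach $d\gamma\in G^{g,n}$. By assumption, one more
correction makes $\gamma$ a cocycle. Thus $H\in\tau(\mathfrak t_n)$, and $H=0$
by (D).
\end{proof}

\begin{lem}\label{low}
If $g\geqslant 2$ and $1\leqslant n\leqslant g+1$, then $\mathcal S_{g,n}=0$.
\end{lem}

\begin{proof}
Put $m=n-1$, and rename the strands $1,\dots,n-1,n,n'$ as $s_1,\dots,s_m,1,2$.
Let $H\in\mathcal S_{g,n}$ and write $\partial_nH=\tau(P)$. Forgetting the
strand $2$ kills $P$, so $P=\psi^{1,2}$ for a Lie polynomial $\psi$. The part of
$\partial_nH$ linear in $x_{n'}$ is $\langle x_{n'},\psi(x_1,\dots,x_m;x_n)\rangle$.
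Hence $\psi$ is linear in $x_1,\dots,x_m$ and has degree $g$ in its last
variable. Merging gives $\langle x_n,\psi\rangle=(g+1)H$.

Under $\tau$, both sides of \eqref{pentagon} become
\[
H(x;y_1+y_2+y_3)-H(x;y_1)-H(x;y_2)-H(x;y_3),
\]
where $x=(x_1,\dots,x_m)$. So \eqref{pentagon} holds. Theorem \ref{pent} gives
$\psi=0$, and therefore $H=0$.
\end{proof}

\begin{lem}\label{high}
Let $g\geqslant 2$. There is an injection
$\mathcal S_{g,n}\to\mathcal S_{g,n+1}$ for each $n\geqslant 2$, and
$\mathcal S_{g,2g+3}\neq 0$.
\end{lem}

\begin{proof}
Add a strand $0$ and take the bracket with $\tau(t_{01})$. Up to sign this
substitutes $[x_0,x_1]$ for $x_1$, which is injective on trees linear in $x_1$.
It commutes with $\partial_n$ and preserves the image of $\tau$. This proves the
first claim.

For the second we use the Lie algebra $\mathfrak{grt}_1$ of \cite{Dr}. It
consists of Lie polynomials in $x,y$, with bracket
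$\{\varphi,\chi\}=[\varphi,\chi]+D_\varphi\chi-D_\chi\varphi$, where
$D_\varphi x=0$ and $D_\varphi y=[y,\varphi]$. Put $y_k=\ad_x^ky$. There are
elements $\sigma_3,\sigma_5\in\mathfrak{grt}_1$ of degrees $3$ and $5$ whose
terms of lowest degree in $y$ are $y_2$ and $y_4$. A direct expansion gives
\[
\{y_2,y_4\}=2[y_1,y_5]+5[y_2,y_4].
\]
We claim that $\{y_2,-\}^{g-1}(y_4)\neq 0$. In the free algebra on
$y_0,y_1,\dots$, keep at each step the terms that are quadratic in the $y_k$
with $k\geqslant 1$. These have the highest possible degree in $y_0$. Encode
$(\ad_{y_0}^iy_k)(\ad_{y_0}^jy_l)$ by $\nu_1^i\nu_2^ju_1^ku_2^l$. On these terms
$\{y_2,-\}$ acts as multiplication by the non-zero polynomial
\[
\nu_1u_1^2+\nu_2u_2^2-(\nu_1+\nu_2)(u_1+u_2)^2,
\]
which proves the claim. So $\varphi=\{\sigma_3,-\}^{g-1}(\sigma_5)$ has degree
$3g+2$, and its lowest degree in $y$ is $g$.

By Alekseev and Torossian \cite[\S4]{AT}, the pair
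$(\varphi(-x-y,x),\varphi(-x-y,y))$ defines a special derivation, and the
corresponding $K\in\T_2$ satisfies
\begin{equation}\label{AT}
K(x,y+z)-K(x,y)-K(x+y,z)+K(y,z)\in\tau(\mathfrak t_3).
\end{equation}
The part of $K$ of highest degree in $x$ has degree $m=2g+2$ in $x$ and degree
$g+1$ in $y$. Let $H\neq 0$ be the full polarization of this part in $x$.
In \eqref{AT}, substitute $\sum_{s\in I}x_s$ for $x$, and take the sum over
$I\subset\{1,\dots,m\}$ with signs $(-1)^{m-|I|}$. This operation preserves the
image of $\tau$, kills the terms of degree less than $m$ in $x$, and polarizes
those of degree $m$. The result is $\partial_{m+1}H$. Hence
$H\in\mathcal S_{g,m+1}$.
\end{proof}

Theorem \ref{moduli} follows from (B) and Lemmas \ref{dict}, \ref{low} and
\ref{high}.

\begin{q}\label{question}
What is $n(g)$ for large $g$? Does the whole group $H^{4g-4+n}(\M_{g,n};\Q)$
vanish for $1\leqslant n\leqslant g+1$?
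\end{q}

\end{document}
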